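\documentclass[english,12pt]{smfart}
\usepackage{amssymb,amsfonts}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{subsection}

\def\NN{{\mathbf N}}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\CC{{\mathbf C}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\Ko{K^\circ}
\def\alg{{\rm alg}}
\def\LHen{L_{\rm Hen}}
\def\Lan{L_{\rm an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{$b$-minimality with entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $b$-minimality theorem of Cluckers and Loeser to valued fields carrying transcendental entire functions, and so solve a problem posed by them. Let $K$ be a complete non-archimedean field of characteristic zero which either has residue characteristic zero or is discretely valued with perfect residue field. Then $K$ has an expansion which is $b$-minimal with centers, preserves all balls, and defines a transcendental entire function. For $\QQ_p$, the subanalytic structure with a predicate for $p^{\ZZ}$ is one. Moreover, allowing new auxiliary sorts, $K$ has a $b$-minimal expansion defining \emph{all} entire functions if and only if it is not separable as a metric space. For $\CC((t))$ and for its completed algebraic closure this is achieved with centers and without new sorts.
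\end{abstract}

\maketitle

\section{Introduction}

Cell decomposition over valued fields goes back to Cohen \cite{Cohen}, Denef \cite{Denef} and Pas \cite{Pas}. Cluckers and Loeser \cite{CL} axiomatized it under the name $b$-minimality. Their Theorem 7.2.6 states that Henselian valued fields of characteristic zero are $b$-minimal with centers and preserve all balls, the auxiliary sorts being the leading term structures $RV_n$. Cluckers and Lipshitz \cite{CLip} extended this to analytic functions on bounded domains, and Hensel minimality \cite{CHR}\cite{CHRV} now gives an axiomatic account of both results. In all these structures an infinite definable subset of the line contains a ball, so that no nonzero entire function with infinitely many zeros is definable. The axioms of $b$-minimality were meant to accommodate such functions, and finding an expansion with a nontrivial entire function is posed as an open problem in \cite[\S 7.3]{CL} and in \cite{Cb}. We know of no earlier example.

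We solve this problem for every complete field $K$ of characteristic zero which has residue characteristic zero, or is discretely valued with perfect residue field. Such a field has an expansion, with no new sorts, which satisfies all the conclusions of \cite[Theorem 7.2.6]{CL} and defines an explicit transcendental entire function (Theorem \ref{one}). When $K$ is a finite extension of $\QQ_p$, it is enough to add to the subanalytic structure a predicate for the powers of $p$.

We then determine when \emph{all} entire functions can be added at once. For $K$ discretely valued with perfect residue field $k$, this is possible without new sorts exactly when $k$ has at least the cardinality of the continuum. One can then have centers, preservation of all balls, and all entire functions in any number of variables (Theorem \ref{alldisc}). The same conclusion holds for the completed algebraic closure of $\CC((t))$. If new auxiliary sorts are allowed, then for all the fields above the necessary and sufficient condition is that $K$ have no countable dense subset (Theorems \ref{alldisc} and \ref{allzero}). The cell decomposition and the dimension theory of \cite{CL} thus apply, in a suitable expansion, to every set defined over $\CC((t))$ by a first order formula in entire functions. For $\CC_p$ we obtain only negative results, and the original problem remains open there.

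The closest earlier work concerns lifts of the residue field and of the value group, in the spirit of van den Dries's real field with the powers of two \cite{vdD}. Yin \cite{Yin} proved that algebraically closed valued fields of residue characteristic zero with a section of $RV$ are $b$-minimal. Gehret, Kaplan and Pynn-Coates \cite{GKP} obtained $d$-minimality for Henselian fields of residue characteristic zero with lifts. Bhardwaj and van den Dries \cite{BvdD} proved Ax--Kochen--Ershov theorems for analytic structures with lifts, and Rideau \cite{Rid} for analytic Witt vectors with Frobenius. Our Theorem \ref{section} continues this line. The arguments of sections \ref{sdisc} and \ref{szero} are different and use no quantifier elimination theorem.

The paper is arranged as follows. Section \ref{sexp} gives one sufficient and one necessary condition for $b$-minimality. In section \ref{ssec} we add a section of $RV$ to an analytic structure, and in section \ref{sex} we find entire functions in the result. Sections \ref{sdisc} and \ref{szero} treat all entire functions simultaneously. The last section discusses the limits of these results.

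\section{$b$-minimal expansions}\label{sexp}

\subsection{Preliminary conventions}
Throughout, $K$ is a field of characteristic zero, complete for a nontrivial non-archimedean absolute value. We write $\ord$ for the valuation, $\Ko$ for the valuation ring, $M_K$ for its maximal ideal and $k$ for the residue field. For $n>0$, let $rv_n$ be the natural map from $K$ to $RV_n=K^\times/(1+nM_K)\cup\{0\}$. The index $1$ is omitted. A \emph{ball} is a set $\{x\in K: |x-b|<|a|\}$ with $a\in K^\times$, $b\in K$. An \emph{entire function} is given by a power series over $K$ with infinite radius of convergence, and it is \emph{transcendental} if it is not a polynomial. We call $K$ \emph{separable} if it has a countable dense subset. For $q\in K$ with $0<|q|<1$ we put
$$
f_q(x)=\prod_{j\geq 0}(1-q^jx),\qquad
\cC=\Big\{\sum_{i\geq 0}\varepsilon_iq^{2i} : \varepsilon_i\in\{0,1\}\Big\}.
$$

The language $\LHen$ of \cite{CL} is a language for the pure valued field, with main sort $K$ and auxiliary sorts $RV_n$. An \emph{expansion} of $K$ is an expansion of this structure. It has no new sorts unless we say so. A definable set is \emph{auxiliary} if it lies in a product of auxiliary sorts. A \emph{$b$-map} is a definable map from a subset of the main sort to an auxiliary set whose nonempty fibers are points or balls. A structure is \emph{$b$-minimal} if, for each parameter set $A$ and each $A$-definable function $F$ from a subset $X$ of the main sort to the main sort, the following hold.
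\begin{enumerate}
\item[(b1)] There is an $A$-definable $b$-map on $X$.
\item[(b2)] No definable function maps an auxiliary set onto a ball.
\item[(b3)] There is an $A$-definable map from $X$ to an auxiliary set, on each fiber of which $F$ is constant or injective.
\end{enumerate}
It \emph{preserves all balls} if the map in (b1) can be chosen so that $F$ sends each fiber of each refining $b$-map onto a point or a ball. A point $c$ is a \emph{$B_n$-center} of each fiber of $x\mapsto rv_n(x-c)$. The structure has \emph{centers} if every $A$-definable $b$-map has an $A$-definable refinement whose fibers have $B_n$-centers, for some $n$, given by an $A$-definable function on the image. A theory has these properties if all its models do.

We call an expansion of $K$ \emph{tame} if its complete theory is $b$-minimal with $B_1$-centers and preserves all balls. A function on a ball is \emph{regular} if it is constant, or is injective and maps every ball in its domain onto a ball. A function on a point is also called regular.

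\subsection{Two criteria}

\begin{prop}\label{crit}
Let $\cK$ be an expansion of $K$, possibly with new auxiliary sorts, which satisfies \textup{(b2)} and in which each auxiliary sort has a $\emptyset$-definable well-ordering. Suppose that for each $\emptyset$-definable map
$$(F,H):Y\times K\to K\times T,$$
with $Y$ a product of sorts and $T$ auxiliary, there are a $\emptyset$-definable family $(\cP_y)_{y\in Y}$ of partitions of $K$ and a $\emptyset$-definable map $c:Y\times S\to K$, with $S$ auxiliary, having the following property. For each $U\in\cP_y$ there is $\xi\in S$ such that $U$ is a union of fibers of $x\mapsto rv(x-c(y,\xi))$, on each of which $F(y,\cdot)$ is regular and $H(y,\cdot)$ is constant. Then $\cK$ is tame.
\end{prop}

\begin{proof}
Let $\xi(y,x)$ be the least $\xi$ which works for the part of $\cP_y$ containing $x$. The map
$$x\mapsto \big(\xi(y,x),\ rv(x-c(y,\xi(y,x)))\big)$$
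is a $b$-map with $B_1$-center $c(y,\cdot)$. On its fibers $F(y,\cdot)$ is regular and $H(y,\cdot)$ is constant. These statements are first order, as is each instance of (b2), so they hold in all models of the theory. Any definable function and any definable $b$-map on a set $X$ in such a model extend to members of families $F$ and $H$, and we may include the characteristic function of $X$ in $H$. All the required properties follow.
\end{proof}

If every auxiliary sort has a $\emptyset$-definable injection into $K$, it suffices to consider $Y=K^n$. Note also that an intersection $U$ of balls and points is a union of fibers of $x\mapsto rv(x-c)$ for any $c\in U$.

\begin{prop}\label{nec}
Suppose that every entire function of one variable is definable in a $b$-minimal expansion of $K$, possibly with new auxiliary sorts. Then $K$ is not separable. If there are no new sorts, then some $RV_n$ has cardinality at least $2^{\aleph_0}$.
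\end{prop}

\begin{proof}
Let $(a_n)_{n\geq0}$ be a sequence in $K$ and put $g_n=f_q/(1-q^nx)$. For $m_n$ large, the $n$th term of
$$g(x)=\sum_n a_n(q^nx)^{m_n}\,g_n(x)/g_n(q^{-n})$$
has Gauss norm at most $2^{-n}$ on the disc of radius $|q|^{1-n}$. Then $g$ is entire, and it maps the zero set of $f_q$ onto $\{a_n\}_n$. Hence every countable subset of $K$ is definable, and so is its closure.

By (b1), a definable set containing no ball injects definably into an auxiliary set. By (b2), this cannot be true of both a set and its complement. Since balls are uncountable, no countable set is dense. Finally, $\cC$ is the closure of a countable set and has cardinality $2^{\aleph_0}$. It contains no ball, since the distances between its points are even powers of $|q|$. So it injects into an auxiliary set.
\end{proof}

\section{Analytic structures with a section}\label{ssec}

\subsection{}\label{setting}
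In this section and the next, we are in one of the following cases.
\begin{enumerate}
\item[(I)] The residue field $k$ has characteristic zero.
\item[(II)] The valuation is discrete and $k$ is perfect of characteristic $p$.
\end{enumerate}
In case (I), identify $k$ with a coefficient field in $\Ko$, fix $q$, and put $E=k[[q]]$. The group $1+M_K$ is divisible, so it has a complement $G$ in $K^\times$ containing $k^\times q^{\ZZ}$. Let $s$ be the section of $rv$ with image $G\cup\{0\}$.

In case (II), put $q=p$ and $E=W(k)$, and let $G$ be generated by $p$ and the Teichm\"uller representatives of $k^\times$. Let $\pi$ be a uniformizer and $e$ the ramification index. Let $s$ be the section of $rv$ with image $\{0\}\cup\bigcup_{0\leq i<e}\pi^iG$.

In both cases $G^\circ$ denotes the group of elements of $G$ of valuation zero. Let $\Lan$ consist of $\LHen$, the field inverse, constants for all elements of $K$, and a symbol for each series in $E\langle X_1,\ldots,X_m\rangle[[\rho_1,\ldots,\rho_n]]$. Such a series is evaluated on $(\Ko)^m\times M_K^n$ and is zero elsewhere. This is an analytic structure in the sense of \cite{CLR}\cite{CLip}, both on $K$ and on $K^\alg$. Over $\Lan$, the group $G$ and the map $s$ are interdefinable. In case (II), all restricted power series over $K$ are $\Lan$-definable.

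\begin{theorem}\label{section}
Let $\cK$ be the expansion of the $\Lan$-structure $K$ by $s$ and by any collection of relations on $RV$. If $RV$ has a definable well-ordering in $\cK$, then $\cK$ is tame.
\end{theorem}

The difficulty is that the sets parametrized by $RV$ are now infinite, so a point need not have a nearest neighbour in them. Proposition \ref{nearest} deals with this.

\subsection{}
We use the following known facts. Let $N$ be a model of the $\Lan$-theory of $K$ or of $K^\alg$, and let $A$ be a subset of its main sort. Model theoretic algebraic closure is taken in the main sort.
\begin{enumerate}
\item[(A1)] Valued field quantifiers can be eliminated. For $K^\alg$, it follows by Robinson's theorem that formulas in valued field variables are equivalent to Boolean combinations of inequalities $|t_1|\leq|t_2|$ between terms.
\item[(A2)] Each element of $\acl(A)$ is obtained from $A$ by repeatedly applying function symbols and taking roots of nonzero polynomials.
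\item[(A3)] Let $W\subset N\times RV^r$ and $g:N\to N$ be $A$-definable. There are an integer $n>0$ and a finite nonempty $A$-definable set $C\subset N$ such that, on each fiber of $x\mapsto(rv_n(x-c))_{c\in C}$, the set $W_x$ is constant and $g$ is regular.
\item[(A4)] The operator $\acl$ has the exchange property. A finite $A$-definable subset of $N$ has an $A$-definable injection into an auxiliary set.
\end{enumerate}
Facts (A1) and (A2) come from quantifier elimination and the term structure theorem \cite[Theorems 6.3.7 and 6.3.8]{CLip}, see also \cite[Theorem 7.3.1]{CL}. Facts (A3) and (A4) hold in all $1$-h-minimal theories \cite[\S\S 2.3 and 3.1]{CHRV}, and our theories are $1$-h-minimal by \cite[Theorem 6.2.1 and Corollary 6.2.7]{CHR}. By compactness, (A3) holds uniformly in families.

An \emph{$s$-family} is a function
$$c(y,\xi)=g(y,s(\xi_1),\ldots,s(\xi_m)),\qquad y\in K^n,\ \xi\in RV^m,$$
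with $g$ an $\Lan$-definable $K$-valued function. Since $s$ takes the values $0$ and $1$, finitely many $s$-families can be merged into one whose image, for each $y$, is the union of their images. For each $n$ there is an $s$-family $r_n(\xi)$ such that $rv_n\circ r_n$ is onto $RV_n$, namely a sum of sufficiently many values of $s$.

Let $M$ be a model of the theory of $(K,s)$, let $y$ be a tuple in $M$, and put $\langle y\rangle=\acl(y\cup G(M))$. By (A4) and the existence of the $r_n$, this is the set of all values $c(y,\xi)$ of all $s$-families. Moreover, for $x\in M$, $b\in\langle y\rangle$ with $b\neq x$, and $n>0$,
\begin{equation}\label{improve}
\text{there is } b'\in\langle y\rangle \text{ with } |x-b'|<|n|\,|x-b|.
\end{equation}

\subsection{A rank inequality}
Expand the $\Lan$-structure $K^\alg$ by predicates for $K$ and $G$. In case (II), add an automorphism $\sigma$ of $K^\alg$ extending the Frobenius of $W(k)$. It is an isometry, and it permutes the analytic function symbols. Let $M'\prec N'$ be elementary extensions of this structure, and let $M\subset N$ be the corresponding interpretations of $K$.

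Write $\acl'$ for $\Lan$-algebraic closure in $N'$, and call $B\subset N'$ \emph{closed} if $\acl'(B)=B$. Such a $B$ is an algebraically closed field, and $\Gamma(B)$ denotes its value group. For an extension $B_1/B$, let $\rho(B_1/B)$ be the transcendence degree of the residue field extension plus the rational rank of $\Gamma(B_1)/\Gamma(B)$.

\begin{lem}\label{rank}
Let $B$ be closed.
\begin{enumerate}
\item[(i)] For $d\in N'$ one has $rv(\acl'(B,d))=rv(B(d)^\alg)$.
\item[(ii)] Suppose that $\rho(B(d_1,\ldots,d_m)/B)=m$, and put $B_1=\acl'(B,d_1,\ldots,d_m)$. Then $B_1$ has the same value group as $B(d_1,\ldots,d_m)^\alg$, and every element of $B_1$ has a nearest point in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Z(x)$ be a $B$-definable family of subsets of $N'$ with $Z(d)$ finite. By (A3), the finite set $rv(Z(d))$ is definable from $B$ and finitely many $rv_n(d-c)$ with $c\in B$. Terms with parameters in $B$ take their values in $B$. So by (A1) this set is $\LHen$-definable over $B(d)$. It therefore lies in the elementary $\LHen$-substructure given by $B(d)^\alg$.

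(ii) By (i) and Abhyankar's inequality, $\rho(\acl'(B,d)/B)\leq1$ for any closed $B$ and any $d$. Hence $\rho(B_1/B)=m$, which gives the first assertion. If $z\in B_1$ has no nearest point in $B$, then $B(z)/B$ is immediate and $\rho(\acl'(B,z)/B)=0$. By exchange, $B_1$ is the closure of $B$, $z$ and at most $m-1$ further elements. This gives $\rho(B_1/B)\leq m-1$, a contradiction.
\end{proof}

\begin{lem}\label{orth}
The field $\acl'(M'\cup G^\circ(N))$ has value group $\Gamma(M')$.
\end{lem}

\begin{proof}
In case (I), $G^\circ(N)\cup\{0\}$ is a coefficient field of $N$. Finitely many of its elements are algebraic over $M(d_1,\ldots,d_m)$, for some $d_i\in G^\circ(N)$ whose residues are algebraically independent over the residue field of $M$. Since $M'\prec N'$, the residue fields of $M'$ and $N$ are linearly disjoint over that of $M$. So Lemma \ref{rank} (ii) applies with $B=M'$.

In case (II) we adjoin the elements $d$ of $G^\circ(N)$ one at a time. They satisfy $\sigma(d)=d^p$, so the closed field $B$ obtained at each stage is stable under $\sigma$. By Lemma \ref{rank} (i), it suffices to show that $|d-c|\in|B|$ for all $c\in B$. This is clear if $c=d$. If $|d-c|\geq1$, then $|d-c|=\max(1,|c|)$. If $0<|d-c|<1$, then $|d^p-c^p|<|d-c|$, and the identity
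$$\sigma(c)-c^p=\sigma(c-d)+(d^p-c^p)$$
gives $|d-c|=|\sigma(c)-c^p|$.
\end{proof}

\begin{lem}\label{monomials}
Let $B$ be closed, with $G(M)\cup G^\circ(N)\subset B\subset\acl'(M'\cup G^\circ(N))$. Let $\xi\in RV(N)^m$ and $B_1=\acl'(B,s(\xi))$. Then every element of $B_1$ has a nearest point in $B$, the group $\Gamma(B_1)/\Gamma(B)$ has rational rank at most $m$, and $B_1$ contains every $d\in G(N)$ with $\ord d\in\Gamma(B_1)$.
\end{lem}

\begin{proof}
Each nonzero $s(\xi_i)$ is a constant times some $d_i\in G(N)$. Number them so that $\ord d_1,\ldots,\ord d_r$ is a maximal $\QQ$-independent family modulo $\Gamma(M')$. Let $d\in G(N)$ have valuation in $\Gamma(M')+\sum_{i\leq r}\QQ\ord d_i$. Some product $d^ad_1^{a_1}\cdots d_r^{a_r}$ with $a\neq0$ has valuation in $\Gamma(M')$. Since $M'\prec N'$, this product lies in $G(M)G^\circ(N)$. Thus $d$ is algebraic over $B(d_1,\ldots,d_r)$. In particular $B_1=\acl'(B,d_1,\ldots,d_r)$. By Lemma \ref{orth} we have $\Gamma(B)\subset\Gamma(M')$, so Lemma \ref{rank} (ii) applies to $d_1,\ldots,d_r$. All three assertions follow.
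\end{proof}

\subsection{Nearest points}

\begin{prop}\label{nearest}
Let $c$ be an $s$-family.
\begin{enumerate}
\item[(i)] There is an $s$-family $c'$ such that for all $y\in K^n$ and $x\in K$ there is $\xi'$ with $|x-c'(y,\xi')|\leq|x-c(y,\xi)|$ for every $\xi$.
\item[(ii)] For $y\in K^n$, the image of $c(y,\cdot)$ contains no ball.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (i) fails. By compactness there are $M'$ and $x,y$ in $M$ such that, for each $b\in B_0:=\langle y\rangle$, some $c(y,\xi)$ is strictly closer to $x$ than $b$ is. In particular $x\notin B_0$. By compactness again, there are $N'\succ M'$ and $\xi$ in $RV(N)$ such that $z=c(y,\xi)$ lies in
$$U=\{w\in N' : |x-w|<|x-b| \text{ for all } b\in B_0\}.$$

We first show that $U$ does not meet $\acl'(B_0)$. Let $Z\subset M'$ be a $B_0$-definable set with $n$ elements, $0<n<\infty$, and let $a$ be the average of those points of $Z$ which are closest to $x$. Then $a\in M$. Indeed, this is a first order statement, and it holds in $K^\alg$ because the Galois group of $K$ acts by $\Lan$-automorphisms. The averages of the nonempty subsets of $Z$ form a finite set, which by (A1) is quantifier free definable over $B_0$. Hence $a\in B_0$. Since $|n!|\,|x-a|\leq|x-w|$ for all $w\in Z$, it follows from (\ref{improve}) that $Z\cap U$ is empty.

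Next, $U$ does not meet $B=\acl'(B_0\cup G^\circ(N))$. For $w\in B$, Lemma \ref{orth} gives $|x-w|\in|M'|$. Since $M'\prec N'$, there is then an element $w'$ of $\acl'(B_0\cup G^\circ(M))=\acl'(B_0)$ with $|x-w'|=|x-w|$. So $w\notin U$.

By (A2), $z$ lies in $\acl'(B,s(\xi))$. By Lemma \ref{monomials} it has a nearest point $w$ in $B$. As $w\notin U$, (\ref{improve}) provides $b\in B_0$ with $|x-b|<|x-w|$. Since $z\in U$, we get $|z-b|=|x-b|<|x-w|=|z-w|$. This contradiction proves (i).

Suppose that (ii) fails, and let $m$ be the length of $\xi$. After an affine change, the image of $c(y,\cdot)$ contains $\Ko$. Take $M'=K^\alg$. Choose $N'$ and $d_0,\ldots,d_m\in G(N)$ whose valuations are positive, increasing, and $\QQ$-independent modulo $\Gamma(M')$. Write $d_0+\cdots+d_m=c(y,\xi)$, and apply Lemma \ref{monomials} with $B=\acl'(M'\cup G^\circ(N))$. The sum lies in $B_1$ and has valuation $\ord d_0$, so $d_0\in B_1$. Subtracting $d_0$ and continuing, we find that all $d_i$ lie in $B_1$. This contradicts the bound on the rational rank.
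\end{proof}

Call a formula \emph{special} if it is built, by Boolean operations and quantifiers over $RV$, from the given relations on $RV$ and from formulas $\varphi(x,s(\xi))$, where $\varphi$ is an $\Lan$-formula with free variables in the main sort.

\begin{lem}\label{prep}
Let $\psi(y,x,\eta)$ be special, with $x$ a single valued field variable and $\eta$ a tuple of $RV$-variables. Let $g(y,x,\xi)$ be an $s$-family. There are a definable family of partitions $\cP_y$ of $K$ and an $s$-family $c''$ such that each $U\in\cP_y$ is an intersection of balls and points and contains a value of $c''(y,\cdot)$. Moreover, for all $\eta$ and $\xi$, the truth value of $\psi(y,\cdot,\eta)$ is constant on $U$, and $g(y,\cdot,\xi)$ is regular on each ball in $U$.
\end{lem}

\begin{proof}
Apply (A3), uniformly in $y$ and in the values of $s$, to $g$ and to the $\Lan$-formulas occurring in $\psi$. We obtain an integer $n$ and a definable family of finite sets. By compactness and the description of $\langle y\rangle$, their union for fixed $y$ lies in the image of one $s$-family $c(y,\cdot)$. Let $x$ and $x'$ lie in the same part of $\cP_y$ if
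$$rv_n(x-c(y,\xi))=rv_n(x'-c(y,\xi))\quad\text{for all }\xi.$$
Only the existence of $c''$ remains to be shown. Take $c'$ as in Proposition \ref{nearest} and put $c''(y,\xi',\zeta)=c'(y,\xi')+r_n(\zeta)$. Given $x$, choose $\xi'$ as in that proposition, and choose $\zeta$ with $rv_n(r_n(\zeta))=rv_n(x-c'(y,\xi'))$. Then $c''(y,\xi',\zeta)$ lies in the same part as $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{section}]
In Lemma \ref{prep}, the formula $\exists x\,\psi$ is equivalent to the special formula $\exists\xi\,\psi(y,c''(y,\xi),\eta)$. Variables over $RV_n$ can be replaced by representatives in $K$. By induction on formulas, every definable subset of $K^n\times RV^r$ is therefore given by a special formula. Taking least preimages under $rv_n\circ r_n$, we obtain definable injections of $RV_n$ into a power of $RV$ and into $K$. In particular $RV_n$ has a definable well-ordering.

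Let $F:K^n\to K$ be definable, and apply Lemma \ref{prep} to its graph. Each singleton $\{F(y)\}$ is a part of $\cP_y$. So there is an $s$-family $g$ such that, for each $y$, one has $F(y)=g(y,\xi)$ for some $\xi$. Together with Proposition \ref{nearest} (ii), this gives (b2).

Now let $(F,H)$ be as in Proposition \ref{crit}, with $Y=K^n$ and $T=RV^r$. Choose $g$ for $F$ as above. Apply Lemma \ref{prep} to $g$ and to the formula $F(y,x)=g(y,x,\xi)\wedge H(y,x)=\eta$. On each part, $H(y,\cdot)$ is constant and $F(y,\cdot)$ equals $g(y,\cdot,\xi)$ for a single $\xi$. So Proposition \ref{crit} applies.
\end{proof}

\section{Some examples of definable entire functions}\label{sex}

\subsection{}
The functions below satisfy classical functional equations, which reduce their behaviour at infinity to their behaviour on a bounded set.

\begin{theorem}\label{one}
In cases \textup{(I)} and \textup{(II)}, the field $K$ has a tame expansion in which a transcendental entire function is definable. More precisely, let $\cK$ be the tame structure of Theorem \ref{section} with all relations on $RV$.
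\begin{enumerate}
\item[(i)] In case \textup{(I)}, the function $f_q$ is definable in $\cK$.
\item[(ii)] In case \textup{(II)}, let $d>e+1$ be a power of $p$. The series $f=x+\cdots$ satisfying $f(x)=f(px)/p+f(px)^d$ is transcendental, entire and definable in $\cK$.
\item[(iii)] If $K$ is a finite extension of $\QQ_p$, then the $\Lan$-structure $K$ with a predicate for $p^{\ZZ}$, and nothing else, is tame and defines a transcendental entire function.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\cK$, every map from a power of $RV$ to $G$ is definable.

(i) The restriction of $f_q$ to $\Ko$ belongs to $\Lan$. The function $\theta(x)=f_q(x)f_q(q/x)$ satisfies
\begin{equation}\label{theta}
\theta(x)=(-x)^nq^{n(n-1)/2}\,\theta(q^nx)\qquad(n\geq0).
\end{equation}
For $|x|>1$, let $n$ be least with $|q^nx|\leq1$. Then $q/x$ and $q^{1-n}/x$ lie in $M_K$, and $f_q(q/x)\neq0$. The elements $n$, $q^n$, $(-1)^nq^{n(n-1)/2}$ and $s(rv(x))^n$ lie in $G$ and depend only on $rv(x)$. Writing $x=s(rv(x))(1+\rho)$, we have
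$$x^n=s(rv(x))^n\sum_{i\geq0}\binom{n}{i}\rho^i.$$
The series $\sum_i\binom{X}{i}\rho^i$ belongs to $\Lan$. So (\ref{theta}) defines $f_q(x)$.

(ii) Put $P(y)=y/p+y^d$, and write $P^n$ for its iterates. For $n\geq2$ the coefficients $a_n$ of $f$ are determined by the rule that $(1-p^{n-1})a_n$ is $p^n$ times the coefficient of $x^n$ in $f^d$. So $a_n\in p^n\ZZ_p$, and $|f(x)|=|x|$ on the closed unit disc. The equation $f(x)=P(f(px))$ shows that $f$ is entire, is not a polynomial, and is $\Lan$-definable on each bounded disc. Since $d-1>e$, the two terms of $P(y)$ have different absolute values for $y\in K^\times$. Thus $|P(y)|\geq|y/p|$, and so $|f(x)|\geq|x|$ on $K$.

Take $R\in|K^\times|$ large, and consider the B\"ottcher coordinate
$$\Phi(y)=y\exp\sum_{j\geq0}d^{-j-1}\log\big(1+P^j(y)^{1-d}/p\big).$$
On the disc $|1/y|\leq1/R$, the $j$th summand has norm at most $|d|^{-j-1}|p|^{-1}R^{-(d-1)d^j}$. These bounds tend to zero and are all less than $|p|^2$. Hence $\Phi$ is an $\Lan$-definable permutation of $\{|y|\geq R\}$, and $\Phi\circ P=\Phi^d$. For $|x|\geq R$, choose $n\geq0$ with $R\leq|p^nx|<R/|p|$. Then
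$$f(x)=\Phi^{-1}\big(z^{d^n}\big),\qquad z=\Phi(f(p^nx)).$$
It remains to define $z^{d^n}$. There is an integer $h>0$ such that every $z\in K^\times$ satisfies $z^h=g\exp(w)$ for unique $g\in G$ and $w\in p^2\Ko$. Write $d^n=ha+b$ with $0\leq b<h$. Then $z^{d^n}=z^bg^a\exp(aw)$. Here $g^a\in G$ depends only on $rv(x)$ and $rv(z)$. The element $a=(d^n-b)/h$ of $K$ is a definable function of $rv(x)$, since $d^n\in G$ and $b$ takes finitely many values.

(iii) The groups $G$ and $p^{\ZZ}$ are interdefinable. The group $RV\setminus\{0\}$ is definably the product of the finite group $k^\times$ and its own subgroup of $(\#k-1)$th powers, which is infinite cyclic and ordered by the valuation. Since $\ZZ$ has a Presburger well-ordering, Theorem \ref{section} applies.

Let $a$ run over representatives of $\Ko/p\Ko$, including $0$ and $1$, and let $\Delta_a$ be the disc $|y-a|\leq|p|$ in $K^\alg$. The union of these disjoint discs is a Weierstrass domain, defined by an upper bound on $|\prod_a(y-a)|$. Polynomials are therefore dense among the analytic functions on it. Choose $P\in K[y]$ with
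$$|P(y)-y/p|<1\ \text{ on }\Delta_0,\qquad |P(y)-1-p(y-1)|<|p|^2\ \text{ on }\Delta_a,\ a\neq0.$$
Starting from a closer approximation and adding a small cubic, we also arrange that $P(0)=0$, $P'(0)=1/p$, $P(1)=1$ and $P'(1)=p$.

We use Koenigs's linearization. Let $Q(t)=pt(1+h(t))$ on a closed disc around $0$, with $h$ analytic of norm less than $1$ and $h(0)=0$. Then
$$\lim_n p^{-n}Q^n(t)=t\prod_{j\geq0}\big(1+h(Q^j(t))\big)$$
is an analytic isometry of the disc onto itself, which conjugates $Q$ to multiplication by $p$. Applied to $P$ on $\Delta_1$, this gives an analytic isometry $\Psi$ with $\Psi\circ P=p\Psi$. Applied to the inverse of $P_{|\Delta_0}$, it gives an analytic function $f$ on the closed unit disc with $|f(x)|=|x|$ and $f(x)=P(f(px))$. As $\deg P\geq2$, this $f$ extends to a transcendental entire function. For $u\in\Ko\setminus p\Ko$ we have $P(f(u))\in\Delta_1$, whence
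$$f(p^{-n-1}u)=\Psi^{-1}\big(p^n\,\Psi(P(f(u)))\big)\qquad(n\geq0).$$
This defines $f$ on $K\setminus\Ko$.
\end{proof}

\section{All entire functions: discretely valued fields}\label{sdisc}

\subsection{}
In this section $K$ is discretely valued and $k$ is perfect, of any characteristic.

\begin{theorem}\label{alldisc}
The following are equivalent.
\begin{enumerate}
\item[(i)] The field $k$ has cardinality at least $2^{\aleph_0}$.
\item[(ii)] There is a tame expansion of $K$ in which all entire functions and all restricted power series, in any number of variables, are definable.
\item[(iii)] There is a $b$-minimal expansion of $K$ in which all entire functions of one variable are definable.
\end{enumerate}
If new auxiliary sorts are allowed, then \textup{(ii)} and \textup{(iii)} are equivalent to the uncountability of $k$, that is, to $K$ not being separable.
\end{theorem}

A power series involves only countably many elements of $k$. We shall take as definable sets all sets which are invariant, in a suitable sense, over a countable subfield of $k$.

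\subsection{Invariant sets}
Fix a uniformizer $\pi$, with $\ord\pi=1$. Each element of $K$ is a series $\sum_i[x_i]\pi^i$ with \emph{digits} $x_i\in k$. Here $[\cdot]$ is the Teichm\"uller map in mixed characteristic, and is given by a coefficient field otherwise.

Call a subfield $l\subset k$ \emph{admissible} if it is countable and relatively algebraically closed in $k$. In mixed characteristic we require moreover that the Eisenstein polynomial of $\pi$ have its coefficients in $W(l)$. An admissible $l$ is perfect. The elements with digits in $l$ form a closed subfield $K_l$ with uniformizer $\pi$ and residue field $l$. An admissible $l'\supset l$ has \emph{level $m$} over $l$ if $\trdeg(l'/l)\leq m$.

For $x,y\in K^n$, write $x\equiv_ly$ if $rv(P(x))=rv(P(y))$ for all polynomials $P$ over $K_l$. In that case there is an isometric $K_l$-isomorphism between the closures of $K_l(x)$ and $K_l(y)$ sending $x$ to $y$. Write $x\equiv_{l,m}y$ if $x\equiv_{l'}y$ for every $l'$ of level $m$ over $l$. This relation becomes finer when $l$ or $m$ grows. A subset of $K^n$ is \emph{invariant} if it is a union of $\equiv_{l,m}$-classes for some $l$ and $m$.

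\begin{lem}\label{level}
For $x\in K^n$, and $l$, $m$ as above, there is $l^*$ of level $mn$ over $l$ such that $y\equiv_{l^*}x$ implies $y\equiv_{l,m}x$.
\end{lem}

\begin{proof}
Put $l_0=l$, and let $l_{j+1}$ be the relative algebraic closure in $k$ of the residue field of $K_{l_j}(x)$. It has level $n$ over $l_j$. Take $l^*=l_m$.

Let $y\equiv_{l^*}x$, and let $l'$ have level $m$ over $l$. The numbers $\trdeg(l'l_j/l_j)$ are nonincreasing and at most $m$. So for some $j\leq m$ they agree for $j$ and $j+1$. Let $l''$ be the relative algebraic closure of $l'l_j$ in $k$. It is algebraically independent from $l_{j+1}$ over $l_j$. As $k/l_j$ is regular, these two fields are linearly disjoint over $l_j$.

Let $P$ be a polynomial over $K_{l''}$, and let $V$ be the $K_{l_j}$-span of its coefficients. Choose a basis $(e_i)$ of the $K_{l_j}^\circ$-module $V\cap\Ko$. Its residues are linearly independent over $l_j$, hence over $l_{j+1}$. Write $P=\sum_i e_iP_i$ with $P_i$ over $K_{l_j}$. By this independence, the leading terms in $\sum_ie_iP_i(x)$ cannot cancel. Since $rv(P_i(x))=rv(P_i(y))$ for all $i$, we get $rv(P(x))=rv(P(y))$.
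\end{proof}

\subsection{Boxes}\label{boxes}
An \emph{$l$-box} in $K^n$ is the image of a map $\varphi:(\Ko)^d\to K^n$ of the following form. There are indices $1\leq i_1<\cdots<i_d\leq n$, and we put $i_{d+1}=n+1$. For $i<i_1$, the component $\varphi_i$ is a constant in $K_l$. For $i_j\leq i<i_{j+1}$,
\begin{equation}\label{box}
\varphi_i(t)=g_i(t_1,\ldots,t_{j-1})+\lambda_i\big(t_j+\pi h_i(t_1,\ldots,t_j)\big),
\end{equation}
with $g_i\in K_l\langle t\rangle$, $h_i\in K_l^\circ\langle t\rangle$, $\lambda_i\in K_l$, and $\lambda_{i_j}\neq0$.

The projection of an $l$-box to the first $n-1$ coordinates is an $l$-box. Each map $t_j\mapsto t_j+\pi h_i(t)$ is an isometric bijection of $\Ko$, which is inverted by iteration. So if $x=\varphi(t)$, the $t_j$ are determined by $x$ and lie in the closure of $K_l(x)$. It follows that an $l$-box is a union of $\equiv_l$-classes. The same holds for its subset given by $t_d=0$.

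Put $\varpi=p\pi$ if $k$ has characteristic $p$, and $\varpi=\pi$ otherwise. Then $|\varpi^a/a!|\leq|\varpi\pi^{a-1}|$ for $a\geq1$. Put $\kappa=1+\ord\varpi$.

\begin{lem}\label{key}
Let $x\in K^n$ and let $l$ be admissible. For some $l'$ of level $\kappa n$ over $l$, there is an $l'$-box which contains $x$ and lies in the $\equiv_l$-class of $x$.
\end{lem}

\begin{proof}
Let $L$ be the closure of $K_l(x)$, and let $\widetilde L$ be its residue field. Choose $u_1,\ldots,u_d\in L^\circ$ whose residues $\tilde u$ form a differential basis of $\widetilde L/l$. Since $l$ is perfect, these residues are algebraically independent over $l$, so that $d\leq n$, and $\widetilde L$ is formally \'etale over $l(\tilde u)$. By flatness, $L^\circ$ is formally \'etale over $K_l^\circ[u]_{(\pi)}$ for the $\pi$-adic topology, see \cite[\S\S 26 and 28]{Mat}.

This has two consequences. First, there are $K_l^\circ$-derivations $\partial_j$ of $L^\circ$ with $\partial_ju_i=\delta_{ij}$. They extend to $L$ and satisfy $|\partial_ja|\leq|a|$. Second, let $K_1\supset K_l$ be a closed subfield of $K$ whose residue field contains $\widetilde L$, and let $u'\in K_1^d$ be congruent to $u$ modulo $\pi$. Then there is a unique $K_l^\circ$-homomorphism $L^\circ\to K_1^\circ$ which sends $u$ to $u'$ and induces the inclusion on residue fields. It extends to an embedding of $L$ which preserves $rv$.

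Let $u^0$ be the truncation of the expansion of $u$ modulo $\varpi$. Let $l'$ be the smallest admissible field containing $\widetilde L$ and the digits of $u^0$. It has level $\kappa n$ over $l$. Let $\sigma_0:L\to K_{l'}$ be the embedding as above with $\sigma_0(u)=u^0$.

A continuous $K_l$-derivation of $L$ which kills $x$ is zero, so the matrix $(\partial_jx_i)$ has rank $d$. Bring it to echelon form over the valuation ring $L^\circ$. We obtain a basis $D_1,\ldots,D_d$ of $\bigoplus_jL^\circ\partial_j$ and indices $i_1<\cdots<i_d$ such that $D_jx_i=0$ for $i<i_j$, while $D_jx_{i_j}\neq0$. For $a\in L$ put
$$\Theta(a)=\sum_{\alpha\in\NN^d}\sigma_0\big(D_1^{\alpha_1}\cdots D_d^{\alpha_d}a\big)\frac{(\varpi t)^\alpha}{\alpha!}\ \in K_{l'}\langle t\rangle.$$
This is a ring homomorphism, being the composite of $\sigma_0$ and the maps $\exp(\varpi t_jD_j)$. For each $t\in(\Ko)^d$, the map $a\mapsto\Theta(a)(t)$ is a $K_l$-embedding of $L$ in $K$ which preserves $rv$. So the image of $\varphi=\Theta(x)$ lies in the $\equiv_l$-class of $x$.

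If $i<i_1$, then $\varphi_i$ is constant. If $i_j\leq i<i_{j+1}$, then $D_{j+1},\ldots,D_d$ kill $x_i$, so $\varphi_i$ involves only $t_1,\ldots,t_j$. The coefficient of $t_j$ is $\lambda_i=\varpi\sigma_0(D_jx_i)$. Every other coefficient with $\alpha_j>0$ has absolute value at most $|\pi\lambda_i|$. Thus $\varphi$ has the form (\ref{box}).

Finally, $\Theta(u)=u^0+\varpi(Jt+\pi h(t))$, with $J$ invertible over $\Ko$ and $h$ integral. Hence $\Theta(u)(t)=u$ for some $t\in(\Ko)^d$. By uniqueness, the corresponding embedding is the inclusion of $L$, and $\varphi(t)=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldisc}]
Each $RV_n$ has cardinality $\max(\#k,\aleph_0)$, and $K$ is separable exactly when $k$ is countable. So the conditions on $k$ are necessary, by Proposition \ref{nec}. Suppose from now on that $k$ is uncountable.

By Lemmas \ref{level} and \ref{key}, each $\equiv_{l,m}$-class in $K^n$ is a union of $l'$-boxes, with $l'$ of level $m'=(m+\kappa)n$ over $l$. Its projection to $K^{n-1}$ is therefore a union of $\equiv_{l,m'}$-classes. So the invariant sets are closed under projections. They are clearly closed under Boolean operations, products and permutations of coordinates. They include all points, the relation $|x|\leq|y|$, and the graphs of all entire functions and restricted power series. Let $\cK$ be the expansion of $K$ by all invariant sets. If $\#k<2^{\aleph_0}$, add $\cC$ (for $q=\pi$) as an auxiliary sort, with its inclusion in $K$. The definable subsets of $K^n$ are exactly the invariant ones. We check the hypotheses of Proposition \ref{crit}.

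Call $S\subset K^r$ \emph{thin} if, for some $l$ and $m$, each point of $S$ has its coordinates in some $K_{l'}$ with $l'$ of level $m$ over $l$. Each point of $S$ is then a whole $\equiv_{l,m}$-class. This gives the following principle.
\begin{quote}
($\ast$) If $S$ is thin, and the sets $X_\xi$ for $\xi\in S$ are unions of classes of one relation $\equiv_{l,m}$, then $\bigcup_\xi\{\xi\}\times X_\xi$ is invariant.
\end{quote}
By ($\ast$), truncation after $1+\ord n$ digits identifies $RV_n$ definably with a thin subset of $K$. The set $\cC$ is thin too. Hence all relations on the auxiliary sorts are definable, well-orderings included.

Let $F:S\to K$ be definable with $S$ thin. Choose $l,m$ which work both for $S$ and for the graph of $F$. Each point of the graph is then a whole class, hence a box of bounded level. So $F(S)$ is thin. A thin set contains no ball, because $k$ has infinite transcendence degree over $l$. This proves (b2).

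Let $(F,H):K^n\times K\to K\times T$ be definable with $T$ thin, and choose $l,m$ which work for $T$ and for the graph. The graph is covered by boxes of a fixed level $m'$ over $l$, each contained in one $\equiv_{l,m}$-class. There are at most $\max(\#k,2^{\aleph_0})$ such boxes, so we can index them by an auxiliary set $S$. By ($\ast$) they form a definable family.

Use coordinates $(y,x,F,H)$. A box contained in the graph has $i_d\leq n+1$. Let $U(y,\xi)$ be the set of all $x$ occurring above $y$ in the box with index $\xi$. By (\ref{box}), this set is empty, a point or a ball, and $F(y,\cdot)$ is regular on it. Also $H(y,\cdot)$ and $rv$ are constant on it. Since the valuation is discrete, each $x$ therefore lies in a largest set $U(y,\xi)$. These largest sets form the partition $\cP_y$.

Let $c(y,\xi)$ be the point of $U(y,\xi)$ with $t_d=0$ if this set is a ball, its only element if it is a point, and $0$ if it is empty. The map $c$ is definable by section \ref{boxes} and ($\ast$). By Proposition \ref{crit}, $\cK$ is tame.
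\end{proof}

\section{All entire functions: residue characteristic zero}\label{szero}

\subsection{}
In this section $k$ has characteristic zero, and the valuation need not be discrete.

\begin{theorem}\label{allzero}
\textup{(i)} Allowing new auxiliary sorts, $K$ has a $b$-minimal expansion defining all entire functions if and only if $K$ is not separable. In that case there is an expansion defining all entire functions in any number of variables, whose theory is $b$-minimal and preserves all balls.

\textup{(ii)} Let $K$ be the completion of an algebraic extension of $k_0((q))$, where $k_0$ has characteristic zero and cardinality at least $2^{\aleph_0}$. Then $K$ has a tame expansion, without new sorts, defining all entire functions in any number of variables.
\end{theorem}

\subsection{Embeddings close to the identity}
Let $F\subset K$ be a relatively algebraically closed subfield, let $x\in K$ and let $\alpha\in F^\alg$. The average $c$ of the conjugates of $\alpha$ over $K$ lies in $F$, and
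\begin{equation}\label{average}
|x-c|\leq|x-\alpha|.
\end{equation}
By continuity of roots, it follows that the closure of $F$ is relatively algebraically closed as well.

Call a subfield $A\subset K$ \emph{small} if it contains $q$, is closed and relatively algebraically closed in $K$, and has a countable dense subset. Every countable set lies in a small field. For a finite tuple $y$, let $A\{y\}$ be the closure of $A(y)^\alg\cap K$, which is again small. For $0\leq\varepsilon<1$, an \emph{$\varepsilon$-map} is an embedding $\sigma$ of a subfield of $K^\alg$ into $K^\alg$ such that $|\sigma a-a|\leq\varepsilon|a|$ for all $a$.

\begin{lem}\label{extend}
Let $F\subset K$ be a closed subfield. An $\varepsilon$-map $\sigma:F\to K$ has a unique extension to $F^\alg$ which preserves $rv$. This extension is an $\varepsilon$-map and sends $F^\alg\cap K$ into $K$. A derivation $D$ of $F$ with $|Da|\leq C|a|$ extends to $F^\alg$ with the same bound.
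\end{lem}

\begin{proof}
In residue characteristic zero, a finite extension of $F$ is a tower of steps $F_0\subset F_0(w)$ of the following kind. The powers $1,\ldots,w^{n-1}$ form an orthogonal basis. The minimal polynomial $Q$ of $w$ is either of the form $X^n-a$, or has unit roots with distinct residues. In both cases $|Q'(w)|=|w|^{n-1}$. Suppose that $\sigma$ has been extended to $F_0$. Then $|Q^\sigma(w)|\leq\varepsilon|w|^n$. By Hensel's lemma, $Q^\sigma$ has exactly one root $w'$ with $rv(w')=rv(w)$, and $|w'-w|\leq\varepsilon|w|$. Similarly, $Dw=-Q^D(w)/Q'(w)$ has absolute value at most $C|w|$. Orthogonality gives both bounds on $F_0(w)$. By uniqueness, the extension of $\sigma$ commutes with the Galois group of $K$, so it sends $F^\alg\cap K$ into $K$.
\end{proof}

For $y,y'\in K^n$, write $y\sim_Ay'$ if, for some $\varepsilon<1$, there is an $\varepsilon$-map on $A(y)$ which fixes $A$ and sends $y$ to $y'$. This is an equivalence relation. By continuity and Lemma \ref{extend}, the map extends uniquely to a bijective $\varepsilon$-map $\sigma_{y,y'}:A\{y\}\to A\{y'\}$.

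\begin{lem}\label{forth}
Let $y\in K^n$ and $x\in K$, and let $r$ be the distance from $x$ to $A\{y\}$.
\begin{enumerate}
\item[(i)] If $\sigma_{y,y'}$ is an $\varepsilon$-map and $\varepsilon<\varepsilon'<1$, then there is $x'\in K$ such that $(y,x)\sim_A(y',x')$ by means of an $\varepsilon'$-map.
\item[(ii)] Suppose that $r>0$. Then $(y,x)\sim_A(y,x+h)$ if and only if $|h|<r$. The corresponding map $\sigma_h$ is an $(|h|/r)$-map. For $z\in A\{y,x\}$, the function $h\mapsto\sigma_h(z)$ is regular on every ball in its domain.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend $\sigma=\sigma_{y,y'}$ to $A\{y\}^\alg$. If $r=0$, take $x'=\sigma x$. Otherwise choose $c\in A\{y\}$ with $\varepsilon|x-c|\leq\varepsilon'r$, and put $x'=x+\sigma c-c$. For $\alpha\in A\{y\}^\alg$ we have $|x-\alpha|\geq r$ by (\ref{average}). Hence
$$|(x'-\sigma\alpha)-(x-\alpha)|\leq\varepsilon|\alpha-c|\leq\varepsilon'|x-\alpha|.$$
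We conclude by splitting polynomials in $x$ into linear factors.

(ii) An $\varepsilon$-map which fixes $A(y)$ fixes $A\{y\}$. If it sends $x$ to $x+h$, then $|h|\leq\varepsilon|x-c|$ for all $c\in A\{y\}$, so $|h|<r$. Conversely, let $D=d/dx$ on $A\{y\}(x)$. Splitting into linear factors gives $|Da|\leq|a|/r$. By Lemma \ref{extend}, $D$ extends to a derivation of $A\{y,x\}$ with the same bound. For $|h|<r$, the map $a\mapsto\sum_jD^j(a)h^j/j!$ is then an $(|h|/r)$-map sending $x$ to $x+h$. Thus
$$\sigma_h(z)=z+Dz\cdot\Big(h+\sum_{j\geq2}a_jh^j\Big),\qquad|a_j|\leq r^{1-j}.$$
The series in parentheses is an isometric bijection of $\{|h|<r\}$, which gives regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allzero}]
(i) Necessity is Proposition \ref{nec}. Suppose that $K$ is not separable, so that no small field contains a ball. Call a subset of $K^n$ \emph{$A$-invariant} if it is a union of $\sim_A$-classes. By Lemma \ref{forth} (i), projections of such sets are $A$-invariant. The relation $|x|\leq|y|$ is $A$-invariant, as is the graph of any entire function with coefficients in $A$. Expand $K$ by the $A$-invariant sets for all small $A$. Add two auxiliary sorts: the set $\cC$ with its inclusion in $K$, and the set of all balls with the membership relation. When auxiliary elements are replaced by representatives in $K$, each definable relation becomes $A$-invariant for some $A$.

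Fix such an $A$ for the relations under consideration, and let $b$ be a tuple of auxiliary elements. An $\varepsilon$-map over $A$, with $\varepsilon$ small enough, sends given representatives of $b$ to representatives of $b$. Lemma \ref{forth} therefore gives:
\begin{quote}
($\dagger$) If $x\notin A\{y\}$, $z\in A\{y,x\}$, and $h$ is small enough, then $(y,b,x,z)$ and $(y,b,x+h,\sigma_hz)$ satisfy the same $A$-invariant relations.
\end{quote}
Consequently, the value at $(y,b)$ of an $A$-invariant $K$-valued function lies in $A\{y\}$. This proves (b2).

Next, there is an $A$-invariant function $\nu$ such that $\nu(y,\cdot)$ is a bijection from $\cC$ to $A\{y\}$ for every $y\in K^n$. To obtain it, choose a bijection for one point $y_0$ in each $\sim_A$-class and transport it by $\sigma_{y_0,y}$.

Let $F(y,b,\cdot):X_{y,b}\to K$ be an $A$-invariant family of functions, and let $x\in X_{y,b}$. If $x\in A\{y\}$, send $x$ to its index in $\cC$. Otherwise, by ($\dagger$) and Lemma \ref{forth} (ii), every sufficiently small ball around $x$ lies in $X_{y,b}\setminus A\{y\}$, and $F(y,b,\cdot)$ is regular on it. Send $x$ to the largest such ball with radius in $|q|^{\NN}$. This defines a $b$-map, uniformly in $(y,b)$, on whose fibers $F(y,b,\cdot)$ is regular. As in the proof of Proposition \ref{crit}, the theory is $b$-minimal and preserves all balls.

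(ii) Use the same invariant sets, without the two new sorts. The proof of (b2) is unchanged. All relations on $RV$ are definable, because $\varepsilon$-maps preserve $rv$. Since $\#RV\geq2^{\aleph_0}$, we may let $\nu(y,\cdot)$ be a surjection from $RV$ onto $A\{y\}$.

The field $K_0=k_0(q)^\alg\cap K$ is dense in $K$, since its closure is relatively algebraically closed and contains $k_0((q))$. Enlarging $A$, we may thus assume that it is the closure of $l(q)^\alg\cap K$ for a countable subfield $l\subset k_0$. We claim that every $x\in K$ has a nearest point in $A\{y\}$.

We may assume that $x\notin A\{y\}$ and, after dropping coordinates, that $y_i\notin A\{y_1,\ldots,y_{i-1}\}$ for each $i$. Using Lemma \ref{forth} one coordinate at a time, we find a point of $K_0^{n+1}$ equivalent to $(y,x)$. As $\varepsilon$-maps are isometries, we may assume that $(y,x)$ is this point. Then $A(y,x)\subset A(\alpha_1,\ldots,\alpha_m)^\alg$ for some $\alpha_i\in k_0$ algebraically independent over $l$. Over $A$, the last field and its residue field both have transcendence degree $m$. The two transcendence degrees must then agree for $A(y,x)/A(y)$ as well. So $x$ generates an extension of $A(y)^\alg$ which is not immediate, and $x$ has a nearest point in $A(y)^\alg$. The claim follows by (\ref{average}).

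Let $\cP_y$ be the partition given by $(y,x)\sim_A(y,x')$. By the claim and Lemma \ref{forth} (ii), each part is a fiber of $x\mapsto rv(x-\nu(y,\xi))$ for some $\xi$. All auxiliary elements now lie in $RV$, so ($\dagger$) holds for every $h$ with $|h|<r$. Hence, on each part, $A$-invariant maps to $K$ are regular and $A$-invariant maps to auxiliary sets are constant. Proposition \ref{crit} applies.
\end{proof}

\section{Comparison and remaining cases}\label{scomp}

\subsection{}
The structures constructed here define infinite discrete subsets of $K$, so they are not Hensel minimal. They differ in this respect from the $1$-h-minimal structures with the $p$-adic exponential or the Tate uniformization studied by Eterovi\'c and Vermeulen \cite{EV}. Our statements concern expansions, and we do not claim that the reduct to $\LHen$ and the entire functions is $b$-minimal. Apart from Theorem \ref{one} (iii), the expansions with entire functions carry arbitrary relations on auxiliary sorts.

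\subsection{}
In mixed characteristic, the discreteness of the valuation cannot simply be dropped from Theorem \ref{alldisc} (ii), however large the residue field is.

\begin{prop}\label{cp}
Let $K$ be algebraically closed with residue characteristic $p$. Then $f_q$ is not definable in any expansion of $K$, even with new auxiliary sorts, whose theory is $b$-minimal with centers.
\end{prop}

\begin{proof}
Suppose that it is. Then $q^{\NN}$ is definable, and $rv$ is injective on it. Comparing (\ref{theta}) at $x=-z$ and at $x=-1$, and using continuity at the zeros of $\theta$, we see that $(q^n,z)\mapsto z^n$ is definable. So the sets
$$U(n,\xi)=\{z^n : rv_p(z)=\xi\},\qquad n\geq1,\ \xi\neq0,$$
form a definable family with auxiliary parameters. They are the balls $a(1+npM_K)$ for all $a\in K^\times$. Taking for $n$ the powers of $p$, we find arbitrarily small ones around each nonzero point.

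Apply the existence of centers to the constant map on $U(n,\xi)$, and use compactness. We obtain an integer $m>0$ and a definable map $c$ from an auxiliary set to $K$, such that the distance from each $U(n,\xi)$ to the image of $c$ is at most $|m|^{-1}$ times its radius. Hence the image of $c$ is dense. By (b1), its complement injects definably into an auxiliary set. So $K$ is the image of an auxiliary set, contrary to (b2).
\end{proof}

By Proposition \ref{nec}, no $b$-minimal expansion of $\CC_p$ defines all entire functions. We do not know whether some $b$-minimal expansion of $\CC_p$ defines one transcendental entire function. Discretely valued fields of mixed characteristic with imperfect residue field are not covered by our results either.

\end{document}
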